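# The Rosenberg index of a foliation without transverse control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Yi proved that the Rosenberg index of a spin foliation is nonzero in the maximal C\*-algebra of the monodromy groupoid, provided the foliation is enlargeable by maps with a uniform transverse Lipschitz bound. We remove the transverse bound, replace enlargeability by area-enlargeability or infinite leafwise K-cowaist, and show that the index has infinite order. For enlargeable foliations with Hausdorff monodromy groupoid, we prove that it has infinite order even in the reduced algebra. A foliation of the 5-torus shows that this last statement fails without the Hausdorff assumption.

## 1. Introduction

Let $M$ be a closed manifold and $F\subset TM$ a foliation of rank $p\ge1$, with a metric and a spin structure. Let $G$ be its monodromy groupoid, which need not be Hausdorff. The leafwise Dirac operator has an index $\alpha\in K_p(C^*G)$ in the maximal C\*-algebra, called the foliated Rosenberg index. Let $\alpha_r\in K_p(C^*_rG)$ be its image in the reduced algebra.

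### Previous results

For $F=TM$, Hanke and Schick [HS] proved that $\alpha\neq0$ if $M$ is area-enlargeable, and Hanke [Ha] extended this to infinite K-area. Hanke, Kotschick, Roe and Schick [HKRS] proved that $\alpha_r\ne0$ if $M$ is enlargeable.

For general foliations, the best result I know is due to Su and Yi. They assume that there is a constant $C$ such that, for every $\varepsilon>0$, some covering of $M$ has a map $f$ to $S^{\dim M}$, constant at infinity and of nonzero degree, with
$$|df|_F|\le\varepsilon\qquad\text{and}\qquad |df|\le C .$$
They conclude that $\alpha\ne0$. Finite coverings are treated in [SY1] and arbitrary coverings in [SY2].

Leafwise positive scalar curvature is known to be excluded under weaker hypotheses. After work of Connes [Co], Zhang [Z1] and Benameur–Heitsch [BH], Zhang [Z2] excluded it without the bound $|df|\le C$. Su and Wang [SW] excluded it for infinite leafwise K-cowaist or $\hat A$-cowaist. These theorems use the positivity of the curvature and do not show that $\alpha\neq0$.

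### New results

A **leafwise covering** of $(M,F)$ is a connected Hausdorff foliated manifold $Y$, possibly noncompact, with a submersion $\pi:Y\to M$ that maps each leaf onto a leaf of $F$ by a covering map. We write $F$ also for the foliation of $Y$, give it the pulled-back metric, and put $\nu=TY/F$. Ordinary coverings are examples, but $\dim Y$ may exceed $\dim M$.

A **test pair** $E=(E_0,E_1)$ on $Y$ consists of two Hermitian bundles with unitary connections, identified outside a compact set by a parallel unitary. The class $\operatorname{ch}E=\operatorname{ch}E_0-\operatorname{ch}E_1$ has compact support. We write $\|R^E\|_F$ for the supremum of the operator norm of the curvature on orthonormal pairs of vectors in $F$.

We call $(M,F)$ **weakly enlargeable** if for every $\varepsilon>0$ there are an oriented leafwise covering $Y$ and a smooth map $f:Y\to S^{\dim Y}$, constant outside a compact set and of nonzero degree, with $|df|_F|\le\varepsilon$. We call it **weakly area-enlargeable** if the same holds with $|\Lambda^2(df|_F)|\le\varepsilon$ instead. Nothing is assumed about transverse derivatives.

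**Theorem A.** *Suppose that $\alpha$ has finite order. Then there is $\varepsilon>0$ such that*
$$\int_Y\hat A(F)\,P(\nu)\operatorname{ch}E=0$$
*for every oriented leafwise covering $Y$, every test pair $E$ on $Y$ with $\|R^E\|_F\le\varepsilon$, and every polynomial $P(\nu)$ in the Pontryagin classes of $\nu$.*

**Corollary.** *The class $\alpha$ has infinite order if $(M,F)$ is weakly area-enlargeable, or if it has infinite K-cowaist or infinite $\hat A$-cowaist in the sense of* [SW].

**Theorem B.** *If $(M,F)$ is weakly enlargeable and $G$ is Hausdorff, then $\alpha_r$ has infinite order in $K_p(C^*_rG)$.*

**Theorem C.** *For every $n\ge5$, the torus $\mathbb T^n$ has a spin foliation of codimension one with $K_*(C^*_rG)=0$.*

The Corollary contains the main theorems of [SY1] and [SY2]. It shows that, for spin foliations of closed manifolds, $\alpha$ subsumes the obstructions of Zhang and Su–Wang. Every foliation of a torus satisfies the hypothesis of [SY1]. So Theorem C shows that Theorem B needs the Hausdorff assumption and that the Corollary needs the maximal algebra.

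The proof of Theorem A has three steps. A torsion index gives an invertible smoothing perturbation of the leafwise Dirac operator, as in [LP]. Its spectral gap survives leafwise almost flat twisting; this uses approximate representations as in [CGM] and the sequence algebra of [HS]. Finally, this gap takes the place of positive scalar curvature in a version of Zhang's rescaling argument [Z1] on Connes' bundle of metrics [Co]. The transverse scale is chosen after the test pair, which is why no transverse bound is needed.

Theorem B combines slowly varying projections, as in [CGM], with Connes' transverse fundamental class. Theorem C uses a spectral gap mechanism from [HLS].

## 2. Preliminaries

We use the conventions of [SY1]. The space $C_c^\infty(G)$ is spanned by compactly supported smooth functions on Hausdorff open sets, extended by zero. The algebra $C^*G$ is its completion for the $*$-representations bounded by
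$$\|a\|_I=\sup_{z\in M}\max\Big(\int_{G^z}|a|,\int_{G^z}|a^*|\Big),\qquad G^z=r^{-1}(z).$$

For odd $p$, the index of $(M\times S^1,F\oplus TS^1)$ is the exterior product of $\alpha$ with the generator of $K_1(C^*\mathbb Z)$. It therefore has finite order if $\alpha$ does. The same holds for $\alpha_r$. Topological K-theory is taken with compact supports.

### 2.1. Cutoff functions and smash products

For $\delta$ smaller than the leafwise injectivity radius of $M$, let $\phi_\delta$ be a smooth radial probability density supported in the $\delta$-ball of $\mathbb R^p$.

**Lemma 1.** *Every leafwise covering $Y$ has a smooth proper function $\varrho:Y\to[0,\infty)$ with bounded leafwise gradient.*

*Proof.* For $g_j\in C_c^\infty(Y,[0,1])$ put $\chi_j(y)=\int_{F_y}\phi_\delta(v)g_j(\exp_yv)\,dv$. This function is smooth and compactly supported, because the leaves are complete. Its leafwise gradient is bounded independently of $g_j$, because the averaging kernel is pulled back from $M$. Choose the $g_j$ inductively so that $\chi_{j+1}=1$ near $\operatorname{supp}\chi_j$ and the sets $\{\chi_j=1\}$ exhaust $Y$. Take $\varrho=\sum_j(1-\chi_j)$. ∎

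In particular, there are compactly supported cutoff functions that equal $1$ on a given compact set and have arbitrarily small leafwise gradient.

Fix a smooth function $g$ on $[0,\infty)$ with $g(s)=s$ near $0$, strictly increasing on $[0,1]$, and equal to $\pi/2$ on $[1,\infty)$. For $v$ in a Euclidean space $V$ put
$$\beta_0(v)=\cos g(|v|),\qquad \beta_1(v)=\sin g(|v|)\,v/|v| .$$
Given $y_0\in S^k$, let $\kappa$ be the rotationally symmetric self-map of the sphere $S(\mathbb R^{k+1}\oplus V)$ that changes the distance $s$ from $-y_0$ to $2g(s)$. It collapses the closed hemisphere centred at $y_0$ to $y_0$. Define
$$y\wedge v=\kappa(\beta_0(v)y,\beta_1(v)),\qquad (y,v)\in S^k\times V.$$
This map is smooth, $O(V)$-equivariant and Lipschitz, with a constant independent of the dimensions. It equals $y_0$ if $y=y_0$ or $|v|\ge1$. The point $-y_0$ is a regular value with the single preimage $(-y_0,0)$. When we form $f\wedge v$, we take $y_0$ to be the value of $f$ at infinity.

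**Example.** Let $F$ come from a locally free $\mathbb R^p$-action on a connected oriented $M$. Take $Y=M\times\mathbb R^p$, with leaves $\{z\}\times\mathbb R^p$ and $\pi(z,v)=v\cdot z$. If $f_0:M\to S^{\dim M}$ has degree one, the maps $f_0(z)\wedge(v/R)$ for large $R$ show that $F$ is weakly enlargeable. This applies to the product of Hopf foliations on $(S^3)^p$. That foliation fails the hypothesis of Su and Yi, which on a simply connected manifold forces $|\deg f|=O(\varepsilon^p)$.

### 2.2. An invertible perturbation

Let $p$ be even and let $S$ be the graded spinor bundle of $F$. Let $S^{\rm op}$ be $S$ with the opposite grading and the opposite Clifford multiplication. Let $A$ be $C^*G$ or $C^*_rG$.

For $\mathcal S=S^{m+k}\oplus(S^{\rm op})^k$, let $\mathcal E$ be the Hilbert $A$-module completing $C_c^\infty(G,r^*\mathcal S)$. The convolution algebra
$$\mathcal A=C_c^\infty(G,r^*\mathcal S\otimes s^*\mathcal S^*)$$
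is dense in $\mathcal K(\mathcal E)$. The closure $D$ of the Dirac operator on $C_c^\infty(G,r^*\mathcal S)$ is regular and self-adjoint, with compact resolvent [Va], [SY1, §4].

**Lemma 2.** *Suppose that $m\geq 1$ times the index vanishes in $K_0(A)$. Then for some $k$ there is an odd self-adjoint $K\in\mathcal A$ such that $D+K$ has a bounded inverse on $\mathcal E$.*

*Proof.* Let $\mathcal E_S$ be the module of $S$, let $b$ be the bounded transform of its Dirac operator, and put $b'=(1-b^2)^{1/2}$. On $\mathcal E_S\oplus\mathcal E_S^{\rm op}$, the odd self-adjoint unitary
$$U=\begin{pmatrix}b&b'\\ b'&-b\end{pmatrix}$$
is a compact perturbation of $b\oplus(-b)$.

Let $u$ be the even-to-odd part of $b^{\oplus m}\oplus U^{\oplus\infty}$. A sum of copies of $S$ contains a trivial line bundle. So, by Kasparov stabilization, the domain and target of $u$ are isomorphic to the standard module $H_A$, and so are those of $U_+^{\oplus\infty}$.

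The operator $u$ is unitary modulo compacts and has index zero. The index map $K_1(\mathcal L(H_A)/\mathcal K(H_A))\to K_0(A)$ is an isomorphism. Hence some $u\oplus1$ is homotopic to $1$ through unitaries of the quotient, and so lifts to a unitary. The summand $1$ can be absorbed into $U_+^{\oplus\infty}$. Thus a compact perturbation of $u$ is unitary.

Approximate this perturbation by one involving only finitely many summands. For some $k$ we obtain an invertible operator $D_+(1+D^2)^{-1/2}+K'$ from $\mathcal E^+$ to $\mathcal E^-$, with $K'$ compact. Since $(1+D^2)^{-1/2}$ has dense range, $K'$ can be approximated by operators $K_+(1+D^2)^{-1/2}$, where $K_+\in\mathcal A$ maps $\mathcal E^+$ to $\mathcal E^-$. For a close approximation $D_++K_+$ is invertible. Take $K=K_++K_+^*$. ∎

### 2.3. The Connes fibration

We recall a construction from [Co, §5]. Let $Y$ be an oriented leafwise covering. Let $X\to Y$ be the bundle of Euclidean metrics on $\nu$, multiplied by $\mathbb R$ if necessary to make $\dim X$ even. Its fibres are complete, simply connected and nonpositively curved. Linear holonomy acts on them by isometries. This lifts the foliation to $X$ and makes $X$ a leafwise covering of $M$.

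Choose a splitting $TX=F\oplus V\oplus H$, where $V$ is the vertical bundle. The bundle $H$ is the pullback of $\nu$ and carries the tautological metric. Both $V$ and $H$ are oriented.

The linear holonomy on $TX/F$ preserves $V$, and it is isometric on $V$ and on the quotient $H$. So $X$ has a holonomy-invariant smooth transverse volume. Moreover, $V$ and $H$ have flat metric connections along the leaves. For sections $\xi,v,h$ of $F,V,H$ these satisfy
$$[\xi,v]-\nabla_\xi v\in\Gamma(F),\qquad [\xi,h]-\nabla_\xi h\in\Gamma(F\oplus V).\tag{1}$$
Extend them to metric connections on $X$.

Choose a section $\sigma:Y\to X$. For $x$ over $y$ put $Z(x)=-\exp_x^{-1}\sigma(y)\in V_x$. The fibrewise exponential map identifies $X$ with the vector bundle $\sigma^*V$, and $Z$ with its radial vector field. We have:
$$|\nabla^FZ|\text{ is bounded over each compact subset of }Y.\tag{2}$$
Indeed, identify the fibres along a leafwise path by holonomy. Then $x$ stays fixed, while $\sigma(y)$ moves at a speed independent of $x$. By nonpositive curvature, $\exp_x^{-1}$ is $1$-Lipschitz.

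## 3. The spectral gap survives almost flat twisting

A *path chart* is a Hausdorff open set $U\subset G$ with a smooth family of leafwise paths $\ell_\gamma$ representing the elements $\gamma\in U$. Path charts cover $G$. A kernel is *elementary* if it is smooth and compactly supported in a specified path chart. A *presentation* of $a\in\mathcal A$ is a finite decomposition $a=\sum a_j$ into elementary kernels.

Let $X$ be any leafwise covering with an invariant smooth transverse volume. Its product with the leafwise volume is a measure $dx$ on $X$. Let $E\to X$ be a Hermitian bundle with a unitary connection. The twisted leafwise Dirac operator $D_E$ is symmetric on $C_c^\infty(X,\mathcal S\otimes E)$. A presentation of $a$ defines an operator
$$(a_Eu)(x)=\sum_j\int_{G^{\pi(x)}}\big(a_j(\gamma)\otimes\tau_j(\gamma,x)\big)\,u(\gamma^{-1}x)\,d\gamma.\tag{3}$$
Here $\tau_j(\gamma,x)$ is parallel transport in $E$ along the lift, ending at $x$, of the path $\ell_\gamma$ of the $j$-th chart. The point $\gamma^{-1}x$ is the starting point of that lift.

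The operator $a_E$ preserves $C_c^\infty$. The measure $d\gamma\,dx$ is invariant under $(\gamma,x)\mapsto(\gamma^{-1},\gamma^{-1}x)$. So the adjoint of $a_E$ is given by the presentation $\sum a_j^*$ with reversed paths, and Schur's test gives $\|a_E\|\le\sum\|a_j\|_I$.

We use the following standard fact.

**(H)** Suppose that one member of a smooth family of leafwise loops in $M$ is null-homotopic in its leaf. Then all nearby members bound leafwise discs of area at most some constant $C$. Hence the holonomy of $E$ around any of their lifts is within $C\|R^E\|_F$ of the identity, with $C$ independent of $X$ and $E$.

To see this, push a filling disc to nearby leaves, which is possible because the disc is simply connected. The discs lift to $X$ with the same area.

**Lemma 3.** *Let $(X_i,E_i)$ be as above, with $\varepsilon_i=\|R^{E_i}\|_F\to0$. For $a,b\in\mathcal A$ and any fixed presentations,*
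$$\limsup_i\|a_{E_i}\|\le\|a\|_{\max},\qquad \|(ab)_{E_i}-a_{E_i}b_{E_i}\|\to0,\qquad \|(Da)_{E_i}-D_{E_i}a_{E_i}\|\to0 .$$

*Proof.* Embed $\mathcal S$ in a trivial bundle and work with matrix entries. It then suffices to prove the first two assertions for scalar kernels. Let $a=\sum a_j$, where $a_j$ has compact support $Q_j$ in the chart $U_j$. Put
$$k_i(\gamma,x)=\sum_ja_j(\gamma)\tau_j(\gamma,x),\qquad x\in X_i,\ \pi(x)=r(\gamma).$$

*Step 1. If $a$ vanishes on $G^z$ and $r(\gamma_i)=\pi(x_i)\to z$, then $\|k_i(\gamma_i,x_i)\|\to0$.*

This needs an argument, because $Q_j\cap Q_l$ need not be compact when $G$ is not Hausdorff. Passing to subsequences, we may assume that $J=\{j:\gamma_i\in Q_j\}$ is independent of $i$. We may also assume that, for each $j\in J$, the sequence $\gamma_i$ converges in $Q_j$ to some $\gamma^j\in G^z$.

Let $\gamma^*$ be one of these limits, and put $J^*=\{j\in J:\gamma^j=\gamma^*\}$. If $a_j(\gamma^*)\ne0$, then $\gamma_i$ eventually lies in the open set $\{a_j\neq0\}$. So $j\in J$, and $j\in J^*$ because $U_j$ is Hausdorff. Therefore
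$$\sum_{j\in J^*}a_j(\gamma^*)=a(\gamma^*)=0 .$$
By (H), the unitaries $\tau_j(\gamma_i,x_i)$ with $j\in J^*$ differ from each other by $O(\varepsilon_i)$. So the contribution of $J^*$ to $k_i(\gamma_i,x_i)$ tends to zero. The sets $J^*$ partition $J$, which proves the claim.

*Step 2. For any $a$, $\limsup\|a_{E_i}\|\le\|a\|_I$.*

Let $\pi(x_i)\to z$. The restriction of $a$ to the Hausdorff manifold $G^z$ is smooth and compactly supported. Using a partition of unity on $G^z$, choose finitely many elementary $b_l$ with $\sum b_l=a$ and $\sum|b_l|=|a|$ on $G^z$.

Apply Step 1 to the presentation $\sum a_j-\sum b_l$. The supports meet the range fibres in sets of uniformly bounded volume, so
$$\limsup_i\int_{G^{\pi(x_i)}}\|k_i(\gamma,x_i)\|\,d\gamma\le\lim_i\sum_l\int_{G^{\pi(x_i)}}|b_l|=\int_{G^z}|a| .$$
The same applies to $a^*$. Compactness of $M$ and Schur's test prove the claim.

Taking $a=0$ shows that the sequence $(a_{E_i})$ is independent of the presentation, modulo sequences tending to zero.

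*Step 3. Products.* By partitions of unity we may assume that $a$ and $b$ are elementary, with supports so small that two conditions hold. First, $ab$ is elementary. Second, by (H), the paths $\ell_\gamma\ell_{\gamma'}$ and $\ell_{\gamma\gamma'}$ cobound discs of uniformly bounded area for all composable $\gamma,\gamma'$ in the supports. The kernel of $(ab)_{E_i}-a_{E_i}b_{E_i}$ is then bounded by $C\varepsilon_i\,|a|*|b|$.

Thus $a\mapsto(a_{E_i})$ is an $I$-bounded $*$-homomorphism into the C\*-algebra of bounded sequences of operators modulo null sequences. This proves the first two assertions.

*Step 4. Derivatives.* Let $a$ be elementary, and differentiate (3) along the leaf of $x$, keeping $\gamma^{-1}x$ fixed. This gives $(Da)_{E_i}$ plus a term containing the covariant derivative of $\tau$. The paths vary within one leaf and have a fixed initial point. So that derivative is an integral of the leafwise curvature along the path, and it is $O(\varepsilon_i)$. ∎

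For $K$ as in Lemma 2, fix a presentation $K=\sum K_j$ by odd kernels that is invariant under taking adjoints. Then every $K_E$ is odd and self-adjoint. Put $\|K\|_1=\sum\|K_j\|_I$, and let $L$ bound the lengths of the paths over the supports of the $K_j$.

**Proposition 4.** *Suppose that $D+K$ is invertible over $C^*G$. Then there are $\varepsilon,c_0>0$ such that, for all $(X,E)$ as above with $\|R^E\|_F\le\varepsilon$,*
$$\|(D_E+K_E)u\|\ge c_0\|u\|\qquad\text{for all }u\in C_c^\infty(X,\mathcal S\otimes E).$$

*Proof.* Otherwise there are $(X_i,E_i)$ with $\varepsilon_i\to0$ and unit vectors $u_i\in C_c^\infty$ with $(D_{E_i}+K_{E_i})u_i\to0$. For $a\in\mathcal A$, Lemma 3 gives
$$\langle((D+K)a)_{E_i}u_i,u_i\rangle=\langle a_{E_i}u_i,(D_{E_i}+K_{E_i})u_i\rangle+o(1)\longrightarrow0 .$$
The operator $D+K$ is surjective and has $C_c^\infty(G,r^*\mathcal S)$ as a core. Considering rank-one operators, we see that $(D+K)\mathcal A$ is dense in $\mathcal K(\mathcal E)$. The norm bound in Lemma 3 now gives
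$$\langle a_{E_i}u_i,u_i\rangle\to0\qquad\text{for every }a\in\mathcal A.\tag{4}$$

Short leafwise geodesics form a path chart. It carries an elementary $a\in\mathcal A$ for which
$$(a_Eu)(x)=\int_{F_x}\phi_\delta(v)\,\tau_v\,u(\exp_xv)\,dv,$$
where $\tau_v$ is parallel transport in $\mathcal S\otimes E$ back along the geodesic. The leafwise geodesic flow preserves $|v|$ and $dv\,dx$. Hence $\|a_Eu-u\|\le\delta\|\nabla^Fu\|$.

The norms $\|D_{E_i}u_i\|$ are bounded, so by the Lichnerowicz formula the norms $\|\nabla^Fu_i\|$ are bounded. For small $\delta$ we get $\|a_{E_i}u_i-u_i\|\le1/2$ for all $i$. This contradicts (4). ∎

## 4. Proof of Theorem A

We may assume that $\dim Y$ is even, since otherwise the integral vanishes for degree reasons.

We may also assume that $p$ is even. If $p$ is odd, replace $(M,F)$ by $(M\times S^1,F\oplus TS^1)$. Replace $Y$ by $Y\times S^1\times S^1$, with the first circle tangent to the leaves and the second transverse. Tensor $E$ with a line bundle of degree one on $S^1\times S^1$. This line bundle is leafwise flat, so neither $\|R^E\|_F$ nor the integral changes.

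Let $m\alpha=0$ with $m\ge1$. Take $K$ from Lemma 2 and $\varepsilon,c_0$ from Proposition 4. Choose $0<\eta<1/2$ and $\delta>0$ with
$$(6+2\|K\|_1)\eta<\tfrac12c_0(1-2\eta),\qquad (p+L\|K\|_1+1)\delta\le\eta^2.\tag{5}$$
Let $E$ be a test pair on $Y$ with $\|R^E\|_F\le\varepsilon$, and let $X$ be the Connes fibration of $Y$. The bundles $V$ and $H$ have even rank.

### 4.1. The operators

Give the complexified exterior algebras $\Lambda V$ and $\Lambda(V\oplus H)$ their Clifford multiplications and signature gradings. Let $\rho(H)$ be the ungraded bundle associated with $H$ by a finite-dimensional unitary representation $\rho$ of the orthogonal group. With $E_0$ even and $E_1$ odd, put
$$\Sigma=\mathcal S\,\hat\otimes\,\Lambda(V\oplus H)\otimes\rho(H),\qquad B=(E_0\oplus E_1)\,\hat\otimes\,\Lambda V .$$
Then $\Sigma$ is a graded Clifford module for $TX$, with Clifford multiplication $c$, and $B$ is a graded twisting bundle.

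Write $\Sigma\hat\otimes B=\mathcal S\hat\otimes E'$. Since $V$ and $H$ are leafwise flat, $\|R^{E'}\|_F\le\varepsilon$. So Proposition 4 applies to $E'$. In the rest of this section, $D$ and $K$ mean $D_{E'}$ and $K_{E'}$.

Let $\xi_i,v_j,h_k$ be local orthonormal frames of $F,V,H$. Let $D_V$ and $D_H$ be the symmetric parts, with respect to $dx$, of $\sum c(v_j)\nabla_{v_j}$ and $\sum c(h_k)\nabla_{h_k}$. They differ from these sums by terms of order zero. For $0<t\le1$ put
$$D^\perp_t=tD_V+t^2D_H .$$

**Lemma 5.** *For each compact subset of $X$ and all sufficiently small $t$, every smooth section $u$ supported in that subset satisfies*
$$\|(D+K+D^\perp_t)u\|\ge\tfrac12c_0\|u\|.$$

*Proof.* Constants $C$ may depend on everything except $t$ and $u$. Put
$$\|u\|_t=\|u\|+\|\nabla^Fu\|+t\|\nabla^Vu\|+t^2\|\nabla^Hu\| .$$

The anticommutator $\{D,D_H\}$ has order one. By (1), modulo terms of order zero and derivatives along $F\oplus V$, it equals
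$$\sum_{i,k}c(\xi_i)\Big(c(h_k)\nabla_{\nabla_{\xi_i}h_k}+c(\nabla_{\xi_i}h_k)\nabla_{h_k}\Big).$$
This sum vanishes, because the connection matrix of $H$ is skew-symmetric. In the same way, $\{D,D_V\}$ has order one and differentiates only along $F$. Hence
$$|\langle\{D,D^\perp_t\}u,u\rangle|\le Ct\|u\|_t\|u\|.\tag{6}$$

We next prove the same estimate for $K$:
$$|\langle\{K,D^\perp_t\}u,u\rangle|\le Ct\|u\|_t\|u\|.\tag{7}$$
Every point of $G$ has a neighbourhood fibred by local bisections. After a partition of unity, $K$ is therefore a finite sum of integrals, over compact parameter sets, of smooth families of operators
$$u\mapsto\big(x\mapsto(k(x)\otimes\tau(x))\,u(\psi(x))\big).$$
Here $k(x)$ is odd, $\psi$ is a diffeomorphism between open subsets of $X$ that moves points along a smooth family of leafwise paths, and $\tau$ is parallel transport back along these paths.

The derivative $d\psi$ preserves $F$ and induces the linear holonomy on $TX/F$. Let $v'_j,h'_k$ be the orthonormal frames at $\psi(x)$ obtained from $v_j,h_k$ by parallel transport. Then
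$$d\psi(v_j)\equiv v_j'\pmod F,\qquad d\psi(h_k)\equiv h_k'\pmod{F\oplus V}.$$
Also $c(h_k)(k\otimes\tau)=-(k\otimes\tau)c(h'_k)$, and likewise for $v_j$. By the chain rule, the $H$-derivatives cancel in $\{K,D_H\}$ and the $V$-derivatives cancel in $\{K,D_V\}$. So the first contains only derivatives along $F\oplus V$, and the second only derivatives along $F$. All coefficients and Jacobians are bounded on compact sets. This proves (7).

Since $V$ is integrable, $D_V^2-(\nabla^V)^*\nabla^V$ has order one and differentiates only along $V$. The operators $D_H^2-(\nabla^H)^*\nabla^H$ and $\{D_V,D_H\}$ also have order one. In $(D^\perp_t)^2$ these three operators have coefficients $t^2$, $t^4$ and $t^3$. Together with (6) and the Lichnerowicz formula, this gives
$$\|(D+D^\perp_t)u\|^2\ge\|\nabla^Fu\|^2+t^2\|\nabla^Vu\|^2+t^4\|\nabla^Hu\|^2-C\|u\|^2-Ct\|u\|_t\|u\| .$$
As $K$ is bounded, it follows that $\|u\|_t\le C\big(\|(D+K+D^\perp_t)u\|+\|u\|\big)$.

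On the other hand, Proposition 4, (6) and (7) give
$$\|(D+K+D^\perp_t)u\|^2\ge c_0^2\|u\|^2-Ct\|u\|_t\|u\| .$$
The last two inequalities imply the lemma. ∎

### 4.2. Adding a potential

Outside a compact subset of $Y$, the identification $E_0\cong E_1$ gives a parallel odd self-adjoint unitary $\iota$ on $E_0\oplus E_1$. By Lemma 1, choose a smooth $\theta:Y\to[0,\pi/2]$ that vanishes near this compact set, equals $\pi/2$ outside a larger one, and satisfies $|d^F\theta|\le\delta/4$. If $Y$ is compact, take $\theta=0$.

Let $\hat c$ be $\sqrt{-1}$ times Clifford multiplication on the factor $\Lambda V$ of $B$. Define
$$\Phi=\sin\theta\;\iota\,\hat\otimes\,1+\cos\theta\;1\,\hat\otimes\,\hat c(\beta_1(Z/R)).$$
This is an odd self-adjoint endomorphism of $B$. It satisfies $\Phi^2=1$ outside a compact set $\Omega\subset X$. Since $\cos\theta$ has compact support in $Y$, (2) lets us fix $R$ so large that $|\nabla^F\Phi|\le\delta$ everywhere.

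By Lemma 1, choose $\chi\in C_c^\infty(X,[0,1])$ with $|d^F\chi|\le1$ and $\chi=1$ near all points within leafwise distance $L$ of $\Omega$. Let $\varrho$ be the function of Lemma 1 on $X$. Choose a smooth $w>0$, equal to $1$ near $\operatorname{supp}\chi$, such that
$$w^2\big(|d\varrho|+|\{D_V,\Phi\}|+|\{D_H,\Phi\}|\big)$$
is bounded. This makes sense because both anticommutators have order zero. Put
$$\mathcal D_t=D+wD^\perp_tw,\qquad A_t=\mathcal D_t+\chi K\chi .$$
The symmetric operator $\mathcal D_t$ is of Dirac type for a metric in which the proper function $\varrho$ is Lipschitz. That metric is therefore complete.

We have $\|\{D,\Phi\}\|\le p\delta$ and $\|\{wD_t^\perp w,\Phi\}\|=O(t)$. Along a leafwise path of length at most $L$, parallel transport intertwines $\Phi$ up to an error of at most $L\delta$. So $\|\{K,\Phi\}\|\le L\|K\|_1\delta$.

Using (5), fix $t$ so small that $\|\{\mathcal D_t,\Phi\}\|$ and $\|\{A_t,\Phi\}\|$ are at most $\eta^2$, that $\|[\mathcal D_t,\chi]\|\le2$, and that Lemma 5 holds on $\operatorname{supp}\chi$. We claim that
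$$\|(A_t+\Phi)u\|\ge\eta\|u\|\qquad\text{for all }u\in C_c^\infty.\tag{8}$$

Suppose that a unit vector $u$ violates (8). Then $\|A_tu\|^2+\|\Phi u\|^2\le2\eta^2$. So $\|A_tu\|\le2\eta$, and the part of $u$ outside $\Omega$ has norm at most $2\eta$. In particular $\|\chi u\|\ge1-2\eta$. Now
$$(D+K+D_t^\perp)\chi u=\chi A_tu+[\mathcal D_t,\chi]u+(1-\chi^2)K\chi u .$$
By the choice of $\chi$, the last two terms depend only on the part of $u$ outside $\Omega$. The right side therefore has norm at most $(6+2\|K\|_1)\eta$. This contradicts Lemma 5 and (5), and proves (8).

### 4.3. The index

We use the standard index theorem for Callias-type operators [Bu], [Ku], combined with the Atiyah–Singer formula:

> Let $\mathcal D$ be an odd symmetric Dirac-type operator on a complete oriented even-dimensional manifold $X$, acting on a graded Clifford module $\Sigma$ twisted by a graded bundle $B$. Let $\Phi$ be an odd self-adjoint endomorphism of $B$ with $\Phi^2=1$ outside a compact set and $\|\{\mathcal D,\Phi\}\|<1$. Then $\mathcal D+\Phi$ is essentially self-adjoint and Fredholm. Its index is the pairing of $[B,\Phi]\in K^0(X)$ with the Dirac class of $\Sigma$. It equals $\int_X\mathrm{AS}(\Sigma)\operatorname{ch}[B,\Phi]$, where $\mathrm{AS}(\Sigma)$ is the Atiyah–Singer integrand.

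By Rellich's lemma, $\chi K\chi$ is a relatively compact perturbation of $\mathcal D_t+\Phi$. So (8) shows that $\mathcal D_t+\Phi$ has index zero.

Let $x_j$ be the formal roots of $V\oplus H$, and $y_j$ those of $V$. Up to sign,
$$\mathrm{AS}(\Sigma)=m\,\hat A(F)\operatorname{ch}\rho(H)\prod_j\frac{x_j}{\tanh(x_j/2)} .$$
The class $[B,\Phi]$ is the product of $[E]\in K^0(Y)$ with the Clifford symbol class of the vector bundle $X\cong\sigma^*V$. So the integral of $\operatorname{ch}[B,\Phi]$ over the fibres is
$$\pm\operatorname{ch}E\,\prod_j\frac{2\sinh y_j}{y_j}.$$
The bundle $\sigma^*V$ is $\operatorname{Sym}^2\nu^*$, possibly plus a trivial line. We conclude that
$$\int_Y\hat A(F)\,Q(\nu)\operatorname{ch}\rho(\nu)\operatorname{ch}E=0\qquad\text{for every }\rho,$$
where $Q(\nu)$ is a polynomial in the Pontryagin classes of $\nu$ that is independent of $\rho$ and has nonzero constant term.

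The rational span of the classes $\operatorname{ch}\rho(\nu)$ is an algebra. By the Adams operations it contains $\sum_jk^j\operatorname{ch}_j(\nu\otimes\mathbb C)$ for all $k\geq1$. So it contains each $\operatorname{ch}_j(\nu\otimes\mathbb C)$, and hence all Pontryagin polynomials of $\nu$. Since $Q(\nu)$ is invertible among these, Theorem A follows. ∎

*Proof of the Corollary.* Let $f:Y\to S^{\dim Y}$ be as in the definition of weak area-enlargeability. If $\dim Y$ is odd, replace $Y$ by $Y\times\mathbb R$, with $\mathbb R$ transverse, and $f$ by $(y,s)\mapsto f(y)\wedge s$. Let $E_0$ be the pullback of the positive spinor bundle of the sphere, and let $E_1$ be trivial of the same rank. Then $\|R^E\|_F\le C\varepsilon$ with a universal constant $C$, and $\int_Y\hat A(F)\operatorname{ch}E=\pm\deg f\ne0$. By Theorem A, $\alpha$ has infinite order.

Infinite K-cowaist implies infinite $\hat A$-cowaist [Gr], [SW, §1.1]. The latter provides test pairs with arbitrarily small $\|R^E\|_F$ and $\int_Y\hat A(TY)\operatorname{ch}E\ne0$. Here $Y$ covers $M$ or, for parity reasons, $M$ times a torus, so it is a leafwise covering. Apply Theorem A with $P(\nu)=\hat A(\nu)$. ∎

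## 5. Proof of Theorem B

There is in general no map from $C^*_rG$ to the reduced algebra of the holonomy groupoid. We therefore need Connes' transverse fundamental class [Co] for étale groupoids that need not be effective. We include a proof, following his ideas.

**Lemma 6.** *Let $\Gamma$ be a Hausdorff étale Lie groupoid over an oriented manifold $T$ of even dimension $q$. Suppose that $\Gamma$ preserves the orientation, a subbundle $V\subset TT$, and metrics on $V$ and $TT/V$. Then the Bott class of a disc in $T$ has infinite order in $K_0(C^*_r\Gamma)$.*

*Proof.* Choose a Riemannian metric on $T$ inducing the two given metrics. The algebra $C^*_r\Gamma$ is the inductive limit of the reduced algebras of the restrictions of $\Gamma$ to relatively compact open subsets of $T$. So we may assume that $T$ has finite volume.

The compactly supported differential forms on $\Gamma$ form a differential graded algebra under the product
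$$(\omega\omega')(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}\omega(\gamma_1)\wedge\omega'(\gamma_2).$$
Here cotangent spaces are identified by the étale structure maps. Since $\Gamma$ is Hausdorff, $T$ is open and closed in $\Gamma$. So $\omega|_T$ is smooth and compactly supported, and $\omega\mapsto\int_T\omega|_T$ is a closed graded trace. It defines a cyclic cocycle on $C_c^\infty(\Gamma)$:
$$\varphi(a_0,\dots,a_q)=\int_Ta_0\,da_1\cdots da_q .$$
Its pairing with the Bott class is a nonzero multiple of the integral of the Chern character of that class, so it is nonzero.

The product formula also defines a representation $\lambda$ of the forms by bounded operators on $\bigoplus_{x\in T}\ell^2(\Gamma_x,r^*\Lambda T^*T)$. It need not be a $*$-representation. Applying $\lambda(\omega)$ to the $0$-form $1$ at a unit $x$ shows that $|\omega(x)|\le\|\lambda(\omega)\|$.

Let $\mathfrak B$ be the Banach algebra obtained by closing the image of the homomorphism
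$$a\mapsto\begin{pmatrix}\lambda(a)&0\\ \lambda(da)&\lambda(a)\end{pmatrix},\qquad a\in C_c^\infty(\Gamma).$$
Since $T$ has finite volume, $\varphi$ extends continuously to $\mathfrak B$. So the Bott class has infinite order in $K_0(\mathfrak B)$.

Filter $\Lambda T^*T$ by the powers of the ideal generated by the annihilator of $V$. The groupoid preserves this filtration and acts isometrically on its quotients. Hence the elements of $\mathfrak B$ are block triangular with a fixed finite number of blocks. Each diagonal block is unitarily equivalent to a multiple of the regular representation. We obtain a continuous homomorphism $j:\mathfrak B\to C^*_r\Gamma$ with dense image. By triangularity, every $b$ in the unitization of $\mathfrak B$ has spectral radius at most $\|j(b)\|$.

If $j(b)$ is invertible, choose $b'$ with $\|1-j(bb')\|<1$ and $\|1-j(b'b)\|<1$. Then $bb'$ and $b'b$ are invertible, and hence so is $b$. Thus $j$ preserves spectra. A continuous homomorphism of Banach algebras that has dense image and preserves spectra induces an isomorphism in K-theory [Ni, Theorem 1.1]. The lemma follows. ∎

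Now let $G$ be Hausdorff, let $(M,F)$ be weakly enlargeable, and suppose that $m\alpha_r=0$ with $m\geq1$. We may assume that $p$ is even. Indeed, the maps $f(y)\wedge(s/R)$ on $Y\times\mathbb R$ show that $(M\times S^1,F\oplus TS^1)$ is weakly enlargeable, and its monodromy groupoid is Hausdorff.

Lemma 2 gives $K$ and $c_0>0$ with $(D+K)^2\ge c_0^2$ over $C^*_rG$. Define $L$ and $\|K\|_1$ as in §3.

**Step 1: a slowly varying projection.** Take $f:Y\to S^k$, $k=\dim Y$, as in the definition of weak enlargeability. Let $X$ be the Connes fibration of $Y$, and write $\dim X=2l$.

The Euclidean bundle $U=\mathbb R^{k+1}\oplus V$ over $X$ is oriented, leafwise flat and of rank $2l+1$. Let $W$ be its complex even Clifford bundle. For $u\in U$, let $\gamma(u)$ be left multiplication on $W$ by $u$ times the volume element. We normalize the volume element so that $\gamma(u)$ is self-adjoint with square $|u|^2$.

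Consider the unit section $\zeta=f\wedge(Z/R)$ of $U$ and the projections
$$e=\tfrac12(1+\gamma(\zeta)),\qquad e_\infty=\tfrac12(1+\gamma(y_0)).$$
The projection $e_\infty$ is parallel, and $e-e_\infty$ has compact support. By (2), $|\nabla^Fe|\le C\varepsilon+C_f/R$, where $C$ is universal and $C_f$ is independent of $R$. Choose first $\varepsilon$ and $f$, and then $R$, so that
$$(p+L\|K\|_1)\sup|\nabla^Fe|<c_0.\tag{9}$$

On the sphere bundle of $U$, the projection $\frac12(1+\gamma(u))$ defines a K-theory class relative to the section $y_0$. On each fibre this class is $\pm2^l$ times the Bott generator. So its Chern character is $\pm2^l$ times the Thom class, plus terms of degree greater than $2l$.

Pull back by $\zeta$. We find that $\operatorname{ch}([e]-[e_\infty])$ lies in the top degree of $H_c^*(X;\mathbb Q)$ and has integral $\pm2^l\deg f$. The Chern character is a rational isomorphism. Hence, in $K^0(X)\otimes\mathbb Q$, the class $[e]-[e_\infty]$ is a nonzero multiple of the Bott class $b_X$ of a small ball.

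**Step 2: the index of $[e]-[e_\infty]$ has infinite order.** The action groupoid $\mathcal G=G\ltimes X$ is Hausdorff, and it is the monodromy groupoid of $X$. The leafwise Dirac operator defines a class in $KK(C_0(X),C^*_r\mathcal G)$, and hence the longitudinal index map [CS]
$$\operatorname{Ind}:K^0(X)\to K_0(C^*_r\mathcal G).$$
This map is compatible with inclusions of open sets. On a foliation chart $\mathbb R^p\times\mathbb R^q$, it is the Bott isomorphism onto $K^0(\mathbb R^q)$.

Let $\Gamma$ be the restriction of $\mathcal G$ to a complete transversal $T$. Under the Morita equivalence between $C^*_r\mathcal G$ and $C^*_r\Gamma$, the class $\operatorname{Ind}(b_X)$ therefore corresponds to the Bott class of a disc in $T$, up to sign. By §2.3, Lemma 6 applies to $\Gamma$. So $\operatorname{Ind}([e]-[e_\infty])$ has infinite order.

**Step 3: the same index has finite order.** Let $\mathcal E_W$ be the Hilbert $C^*_r\mathcal G$-module completing $C_c^\infty(\mathcal G,r^*(\mathcal S\otimes W))$. Since $W$ is leafwise flat, formula (3), applied along the source fibres, is a $*$-representation of $\mathcal A$.

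The source fibre $\mathcal G_x\cong G_{\pi(x)}$ is simply connected, so parallel transport trivializes $W$ on it. There the representation is a multiple of the regular representation of $\mathcal A$ at $\pi(x)$. It therefore extends to $\mathcal K(\mathcal E)$, where $\mathcal E$ is the reduced module. It is nondegenerate, as the averaging kernels in the proof of Proposition 4 show. So it extends to a homomorphism $\Theta:\mathcal L(\mathcal E)\to\mathcal L(\mathcal E_W)$. Put
$$J_0=\Theta\big(D(1+D^2)^{-1/2}\big),\qquad J=\Theta\big(\operatorname{sign}(D+K)\big),\qquad \mathcal C=C_0(X,\operatorname{End}W).$$

The pair $(\mathcal E_W,J_0)$ is the longitudinal Dirac cycle of $\mathcal S$ over $\mathcal C$. On $K_0(\mathcal C)=K^0(X)$ it induces $m\operatorname{Ind}$. Since $K$ is bounded and $D$ has compact resolvent, $J-J_0\in\Theta(\mathcal K(\mathcal E))$. Also $\mathcal C\,\Theta(\mathcal K(\mathcal E))\subset\mathcal K(\mathcal E_W)$, as one sees on compactly supported kernels. So $(\mathcal E_W,J)$ defines the same KK-class.

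We have $J^2=1$, and $J$ commutes with the parallel projection $e_\infty$. So this cycle extends to the C\*-algebra generated by $\mathcal C$ and $e_\infty$, which contains $e$. Hence
$$m\operatorname{Ind}([e]-[e_\infty])=\operatorname{index}(eJe)-\operatorname{index}(e_\infty Je_\infty).$$
The second term vanishes, because $e_\infty Je_\infty$ is invertible on $e_\infty\mathcal E_W$.

On every source fibre, $\|[D_W+K_W,e]\|\le(p+L\|K\|_1)\sup|\nabla^Fe|$. For a self-adjoint operator $A$ with $A^2\ge c_0^2$, the formula $\operatorname{sign}A=\pi^{-1}\,\mathrm{p.v.}\!\int_{\mathbb R}(A+is)^{-1}ds$ gives
$$\|[\operatorname{sign}A,e]\|\le\frac1\pi\int_{\mathbb R}\frac{\|[A,e]\|}{c_0^2+s^2}\,ds=\frac{\|[A,e]\|}{c_0}.$$
Norms on $\mathcal E_W$ are suprema over the source fibres, so (9) gives $\|[J,e]\|<1$. Therefore
$$(eJe)^2=e-eJ(1-e)Je$$
is invertible on $e\mathcal E_W$, and the first term vanishes too. This contradicts Step 2 and proves Theorem B. ∎

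## 6. Proof of Theorem C

**The foliation.** Let $p=n-1\ge4$. Let $W_+\subset\mathbb T^p$ be a smooth closed regular neighbourhood of the union of the coordinate circles. Let $W_-$ be the closure of its complement, and let $N$ be their common boundary.

The manifold $N$ is a connected sum of $p$ copies of $S^1\times S^{p-2}$. So $\pi_1N\to\pi_1W_+$ is an isomorphism onto the free group $\mathbb F$ of rank $p$. By van Kampen's theorem, $\pi_1W_-=\mathbb Z^p$, and $\pi_1N\to\pi_1W_-$ is the abelianization map.

Choose a smooth function $h$ on $\mathbb T^p$ with $\pm h>0$ on the interior of $W_\pm$ and $h(y,u)=u$ on a collar $N\times(-2,2)$. On $M=\mathbb T^p\times\mathbb R/\mathbb Z$, with last coordinate $\theta$, put
$$F=\ker(dh+h\,d\theta).$$
The form vanishes nowhere. On $\mathbb T^p\times\mathbb R$ its kernel is tangent to the level sets of $e^\theta h$, so $F$ is a foliation. It is stably trivial, and hence spin. One leaf is $N\times S^1$. Every other leaf projects diffeomorphically onto the interior of $W_+$ or of $W_-$.

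**The groupoid.** Fix $y_0\in N$. The arc $I=\{(y_0,u,0):|u|<1\}$ is transverse to $F$ and meets every leaf. Let $G_I$ be the restriction of $G$ to $I$.

A foliation box $O\cong\mathbb R^p\times I$ around $I$ determines a hereditary subalgebra $C^*_r(G|_O)\cong\mathcal K\otimes C^*_rG_I$ of $C^*_rG$. It is full, because $O$ meets every leaf. So it suffices to show that $K_*(C^*_rG_I)=0$.

Let $\mathbb Z$ act on $\mathbb R$ by $k\cdot u=e^ku$, and let $\Gamma$ be the restriction of this action groupoid to $I=(-1,1)$. On $N\times(-2,2)\times S^1$, the foliation is the product of $N$ with the one-dimensional foliation $du+u\,d\theta=0$. This gives a homomorphism of étale groupoids
$$\Gamma\times\mathbb F\to G_I .$$
By the description of the leaves and their fundamental groups, it is a surjective local homeomorphism. It is bijective over $u\ge0$. Over $u<0$ it replaces $\mathbb F$ by $\mathbb Z^p$.

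**The algebra.** Summation over the fibres of this map is a surjective $*$-homomorphism $C_c(\Gamma)\otimes\mathbb C[\mathbb F]\to C_c(G_I)$. The regular representation of $G_I$ at $u$ pulls back to $\lambda_u\otimes\lambda_{\mathbb F}$ if $u\ge0$, and to $\lambda_u\otimes\lambda_{\mathbb Z^p}$ if $u<0$.

Put $A_+=C^*_r(\Gamma|_{[0,1)})$ and $A_-=C^*_r(\Gamma|_{(-1,0]})$. The representations $\lambda_u$ with $u<0$ are jointly faithful on $A_-$, because $\Gamma$ is Hausdorff and $(-1,0)$ is dense in $(-1,0]$. Thus $C^*_rG_I$ is the closure of the image of $C_c(\Gamma)\otimes\mathbb C[\mathbb F]$ in
$$(A_+\otimes C^*_r\mathbb F)\oplus(A_-\otimes C^*\mathbb Z^p).\tag{10}$$

The commutator subgroup of $\mathbb F$ contains a free group on two generators $a,b$. Put $\mu=\frac14(a+a^{-1}+b+b^{-1})$. By Kesten's theorem, $\mu$ has norm less than $1$ in $C^*_r\mathbb F$. Its image in $C^*\mathbb Z^p$ is $1$. So $\mu^k\to(0,1)$, and $\mathbb C[\mathbb F]$ is dense in $C^*_r\mathbb F\oplus C^*\mathbb Z^p$. It follows that $C^*_rG_I$ is all of (10).

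Each summand of (10) is Morita equivalent to $C_0([0,\infty),C)\rtimes\mathbb Z$, where $C$ is $C^*_r\mathbb F$ or $C^*\mathbb Z^p$. The cone $C_0([0,\infty),C)$ is contractible. By the Pimsner–Voiculescu sequence, the crossed product has zero K-theory. Hence $K_*(C^*_rG)=0$. ∎

For this foliation, $\alpha$ has infinite order by the Corollary, while $\alpha_r=0$.
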